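\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{pf}{\par\noindent{\bf proof:}\ }{\hfill$\square$\par\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cb}{\overline{\mathbb{C}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\title{Large $N$ expansion of the $\beta$-ensemble model on the line and in the plane
at intermediate temperature for a general potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
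We prove that the logarithm of the partition function of the $\beta$-ensemble model has an
asymptotic expansion to all orders whenever $\beta\le N^{-\delta}$ for some $\delta>0$. The
particles may lie on the line or in the plane. The potential only has to be H\"older continuous,
with polynomial behavior at infinity. Nothing is assumed about the equilibrium measure, so several
cuts, critical points, hard edges and singular droplets are all allowed. For $N\beta\to\infty$,
such an expansion was known on the line for one-cut off-critical analytic potentials.
We expand around the thermal equilibrium measure and use a loop equation obtained by exchanging
two particles. Its recursion kernel is a Markov kernel, which makes all estimates uniform in the
potential and in $N\beta$. We also obtain the correlation functions uniformly in space, and
a central limit theorem with thermal centering at all mesoscopic scales.
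\end{abstract}

\tableofcontents

\section{Introduction}

Many questions about random matrices and Coulomb systems come down to the large $N$ behavior of
the integral
\begin{equation}\label{Z}
Z_N=\int_{\Sigma^N}\prod_{i<j}|x_i-x_j|^{\beta}\,\prod_{i=1}^N e^{-W(x_i)}\,dx_i ,
\end{equation}
where $\Sigma$ is a subset of the line or of the plane, and usually $W=\frac12N\beta V$ with $V$
fixed. The parameter
$$
\kappa=N\beta
$$
compares energy with entropy. One speaks of high temperature when $\kappa$ is fixed, and of
intermediate temperature when $\beta\to0$ and $\kappa\to\infty$. In each regime, the basic problem
is to expand $\log Z_N$ to all orders.

On the line and at fixed $\beta$, the formal expansion was computed in \cite{CE}. It was proved by
Borot and Guionnet \cite{BG1,BG2} for off-critical analytic potentials. In the plane, an expansion
was predicted in \cite{ZW}. The terms through order $N$ were established in \cite{LS,Se}, and in
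the determinantal case $\beta=2$ one can reach the constant term, see \cite{Det} and the
references there.

At high temperature, Dworaczek Guera \cite{DG} proved the expansion to all orders on the line for
$W=x^2/2+w$, with $w$ in all Sobolev spaces. General smooth potentials, for instance polynomials,
are left open there, and it is pointed out that the form of the expansion is unknown for Coulomb
gases. For fixed $\kappa$, the centered partition function is bounded \cite{WZ}, and its limit is
given by a Carleman--Fredholm determinant \cite{DGR}.

At intermediate temperature, the closest result is that of Dworaczek Guera, Lambert and Peilen
\cite{DLP}. For a one-cut off-critical analytic potential on the line, they expand the free energy
in powers of $1/\kappa$ and $1/N$. This determines $\log Z_N$ to all orders when $\kappa$ is at
least a positive power of $N$. Their proof inverts the master operator of the ordinary equilibrium
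measure, and this is where the hypotheses on that measure are needed.

\medskip

In this paper we remove these hypotheses, and we treat the line and the plane together. For every
potential in the class of Sec.~\ref{secW}, and for $\beta\log^3N\le1$, we prove that
\begin{equation}\label{main}
\log Z_N=\sum_{h=0}^{K}N^{1-h}\F_h+O\bigl((1+N\eps)\,\eps^{K}\bigr),
\qquad \eps=\beta\log N ,
\end{equation}
for every $K\ge1$. The coefficients $\F_h$ depend only on $W$ and $\kappa$, and are given by an
explicit recursion. If $\beta\le N^{-\delta}$, the remainder is smaller than any prescribed power
of $N$ once $K$ is large.

If $W$ and $\kappa$ are fixed, (\ref{main}) is a power series in $1/N$. This solves the
high temperature problem for general potentials in both dimensions. If $\kappa\to\infty$, it covers
several cuts, critical potentials, and arbitrarily slow growth of $\kappa$. To our knowledge, it is
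the first expansion to all orders for a planar gas at intermediate temperature. Fixed $\beta$ is
not covered.

\medskip

We keep the entropy in the leading order and solve loop equations recursively around the resulting
background. For polynomial potentials this scheme was carried out formally by Chekhov, Eynard and
Marchal \cite{CEM}, and at fixed $\kappa$ it is the scheme of \cite{DG}. The difficulty, noted in
\cite{DG,DLP}, is that the background is the thermal equilibrium measure, about which little is
known quantitatively on the line as $\kappa\to\infty$.

We need almost no information about this measure, because our loop equation contains no
derivatives. It is a canonical version of the Georgii--Nguyen--Zessin identity \cite{NZ}. Its linear
part is inverted by the Debye--H\"uckel screened kernel, which by the maximum principle is positive
and has total mass one. Thoma \cite{Th} has used a maximum principle to bound the density of
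Coulomb gases from above. Here it gives two-sided bounds on the fluctuations of the potential, and
it controls every step of the recursion.

\medskip

The paper is organized as follows. In Sec.~\ref{secmu} we introduce the thermal equilibrium measure
and the fluctuation field. In Sec.~\ref{secS} we construct the recursion kernel, and in
Sec.~\ref{secloop} we derive the loop equation and the a priori bounds. The correlation functions
are expanded in Sec.~\ref{secM}, and (\ref{main}) is proved in Sec.~\ref{secF}. Applications to
local and mesoscopic statistics are given in Sec.~\ref{secapp}. The first two appendices contain
the longer proofs, and the third compares the result with an exactly solvable case.

\section{Thermal equilibrium measure and the fluctuation field}\label{secmu}

Throughout the paper $N\ge3$, $\beta>0$, and
\begin{equation}\label{param}
L=\log N,\qquad \beta L^3\le1,\qquad \eps=\beta L,\qquad \eta=\sqrt\beta\,L .
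\end{equation}
It follows that $\kappa\le N$, that $\eta\le L^{-1/2}\le 1$, and that $\eta^4\le\eps\le\eta^2$.

\subsection{The potential}\label{secW}

Let $\Sigma\subset\R^d$, $d=1$ or $2$, be a closed convex set containing a ball $D$. We regard it as
a subset of $\C$. The measurable function $W:\Sigma\to\R$ may depend on $N$ and $\beta$. We assume
that, for some constants $B\ge1$ and $0<s\le1$,
\begin{gather}
W(x)\ge B^{-1}(1+\kappa)(1+|x|)^s\ \text{ on }\Sigma,\qquad W\le N^B\ \text{ on }D,\label{W1}\\
W(y)-W(x)\le N^B\Bigl(\frac{|y-x|}{1+|x|}\Bigr)^{s}\,W(x)
\qquad\text{if }\ |y-x|\le\tfrac12(1+|x|).\label{W2}
\end{gather}
Constants denoted by $C$, and those implied by $O(\cdot)$, depend only on $D,B,s$ and on the
fixed indices in the statement at hand.

\begin{remark}\rm
These conditions hold for $W=\kappa V/2$ with $\kappa$ bounded below, provided that $V\ge1$ is
locally H\"older continuous, grows at least like a positive power of $|x|$, and satisfies
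$|\nabla V|\le CV/|x|$ near infinity. Up to an additive constant, this includes all confining
polynomials on $\R$ and all polynomials on $\R^2$ with positive definite leading form. On a
bounded $\Sigma$ it includes all H\"older functions.
\end{remark}

\subsection{The thermal equilibrium measure}

For a probability density $\rho$ on $\Sigma$, set
$$
\G(\rho)=\int W\rho-\frac\kappa2\iint\log|x-y|\,\rho(x)\rho(y)+\int\rho\log\rho .
$$
It is convenient to pass to the Riemann sphere $\Cb$, with the chordal distance and the kernel
$$
[x,y]=\frac{|x-y|}{\sqrt{(1+|x|^2)(1+|y|^2)}}\le1,\qquad g(x,y)=-\log[x,y]\ge0 .
$$
The chordal distance is the Euclidean distance on a sphere in $\R^3$. Hence the formula
\begin{equation}\label{gauss}
g(x,y)=\frac12\int_0^\infty\bigl(e^{-\tau[x,y]^2}-e^{-\tau}\bigr)\frac{d\tau}\tau
\end{equation}
shows that $g$ is positive semidefinite on measures of total mass zero.

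The functional $\G$ is the sum of $\frac\kappa2\iint g\,\rho\rho$ and the entropy relative to the
finite measure $(1+|x|^2)^{\kappa/2}e^{-W}dx$. It is thus strictly convex and lower semicontinuous
on probability measures on $\Cb$, and it has a unique minimizer $\mu$, the {\em thermal equilibrium
measure} (see also \cite{AS}). The Euler--Lagrange equation reads
\begin{equation}\label{EL}
\mu(dx)=c\,e^{-W(x)-\kappa U(x)}dx,\qquad U(x)=-\int\log|x-y|\,\mu(dy).
\end{equation}
We write $\mu(f)=\int f\,d\mu$ and $\mathcal E=\mu(U)$, so that
$\G(\mu)=\log c-\kappa\mathcal E/2$. The scalar product of $L^2(\mu)$ is $\langle\,,\rangle$.

\begin{theorem}\label{thfrost}
There are $0<\alpha\le1$ and $A>0$, depending only on $D,B,s$, such that
\begin{equation}\label{frost}
\sup_{x\in\Cb}\int[x,y]^{-\alpha}\mu(dy)\le N^A .
\end{equation}
\end{theorem}
\begin{pf} See Appendix~\ref{appA}. \end{pf}

\subsection{The centered kernel}

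Let $u(x)=\int g(x,y)\mu(dy)$, and define
$$
k(x,y)=k_x(y)=g(x,y)-u(x)-u(y)+\mu(u).
$$
Then $\mu(k_x)=0$. By Jensen's inequality and (\ref{frost}) we have $0\le u\le CL$, whence
\begin{equation}\label{kg}
k=g+O(L),\qquad k\ge-CL .
\end{equation}
We call a function $q\ge0$ a {\em tame density} if $\mu(q)=1$ and $\|q\|_{L^2(\mu)}\le N^C$.

\begin{lemma}\label{lemk}
{\rm(i)} If $q$ is a tame density, $x\in\Cb$, $0\le\tau\le\alpha/2$ and $p\ge1$, then
$$
\mu\bigl(e^{\tau|k_x|}q\bigr)\le e^{C\tau L},\qquad \mu\bigl(|k_x|^pq\bigr)\le CL^p .
$$
{\rm(ii)} For $m\le N$ and any points $x_1,\dots,x_m$, we have $\sum_{i<j}k(x_i,x_j)\ge-CmL$.
\end{lemma}

\begin{pf}
(i) For $\tau=\alpha/2$, the first bound follows from (\ref{frost}), (\ref{kg}) and the
Cauchy--Schwarz inequality. Jensen's inequality extends it to smaller $\tau$. The choice
$\tau=\alpha/(2L)$ gives the second bound.

(ii) This is a form of Onsager's lemma \cite{On}. Let $g_T$ be the integral (\ref{gauss}) cut off
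at $T=N^{2(A+1)/\alpha}$, and let $k_T$ be its centered version. Then $k_T$ is a positive
semidefinite kernel, and $k_T(x,x)\le2\sup g_T\le1+\log T$. Also $g-g_T\ge0$, and
$e^{-v}\le v^{-\alpha/2}$ gives
$$
\int(g-g_T)(x,y)\,\mu(dy)\le\alpha^{-1}N^AT^{-\alpha/2}=(\alpha N)^{-1}.
$$
Thus $k\ge k_T-2/(\alpha N)$, and $\sum_{i\ne j}k(x_i,x_j)\ge-m(1+\log T)-2m^2/(\alpha N)$.
\end{pf}

In particular, $k$ defines a nonnegative Hilbert--Schmidt operator on $L^2(\mu)$, which we also
denote by $k$. The map $x\mapsto k_x$ is continuous from $\Cb$ to $L^2(\mu)$, because $\mu$ has no
atoms and the $k_x$ are bounded in $L^4(\mu)$.

\subsection{The field $\phi$}

\begin{definition}
We define a probability measure on $m$ particles, and their fluctuation field, by
$$
d\PP_m=\frac1{Q_m}\,e^{-\beta\sum_{i<j}k(x_i,x_j)}\,d\mu^{\otimes m},\qquad
\phi_m(x)=\beta\sum_{i=1}^mk(x,x_i).
$$
The expectation is denoted by $\E_m$. For $m=N$ we drop the index from $\PP_m$, $\E_m$ and
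$\phi_m$, and we write $\|\cdot\|_p$ for the norm of $L^p(\PP)$.
\end{definition}

We have $\mu(\phi_m)=0$, so $\mu(e^{-\phi_m})\ge1$. Adding one particle is described by
\begin{equation}\label{add}
\E_{m+1}H=\frac{Q_m}{Q_{m+1}}\,\E_m\!\int e^{-\phi_m(y)}H(x_1,\dots,x_m,y)\,\mu(dy),
\qquad \frac{Q_{m+1}}{Q_m}=\E_m\,\mu(e^{-\phi_m}).
\end{equation}

Centering removes functions of one variable, so
$$
-\log|x-y|=k(x,y)+U(x)+U(y)-\mathcal E,\qquad k(x,\infty)=\mathcal E-U(x).
$$
Thus $(\phi(\infty)-\phi(z))/\beta=\sum_i\log|z-x_i|+NU(z)$ is the centered logarithm of the modulus
of the characteristic polynomial. We insert these identities and (\ref{EL}) into (\ref{Z}), and obtain
\begin{equation}\label{split}
\log Z_N=-N\G(\mu)+\frac\kappa2\,\mathcal E+\log Q_N+\log\E e^{-\phi(\infty)} .
\end{equation}
The same computation identifies the law $\mathbf P$ of the $\beta$-ensemble (\ref{Z}):
\begin{equation}\label{tilt}
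d\mathbf P=\frac{e^{-\phi(\infty)}}{\E e^{-\phi(\infty)}}\,d\PP .
\end{equation}

\begin{remark}\label{remfree}\rm
In Secs.~\ref{secS}--\ref{secM}, $\mu$ may be any probability measure on $\Cb$ satisfying
(\ref{frost}), and the constants depend on it only through $\alpha$ and $A$. We may therefore
decrease $\beta$, or decrease $N$ by a bounded amount, while keeping $\mu$ fixed.
\end{remark}

\section{Recursion kernel}\label{secS}

\begin{definition}
For $0<\lambda\le N$, let $R=(1+\lambda k)^{-1}$. The recursion kernel at coupling $\lambda$ and
the corresponding operator are
$$
S(x,y)=1+\lambda\,(Rk_x)(y),\qquad Sf(x)=\int S(x,y)f(y)\,\mu(dy),\qquad x\in\Cb .
$$
Unless stated otherwise, $\lambda=\kappa$.
\end{definition}

The measure $S(x,y)\mu(dy)$ is the cloud that screens a unit charge placed at $x$, in the linearized
mean field theory.

\begin{theorem}\label{thS}
The kernel $S$ has the following properties.
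\begin{itemize}
\item For every $x\in\Cb$, the function $S(x,\cdot)$ is a tame density. In particular it is
nonnegative.
\item For every $x$ and $\mu$-almost every $z$,
\begin{equation}\label{resolv}
\lambda\bigl(k(x,z)-Sk_z(x)\bigr)=S(x,z)-1 .
\end{equation}
\item On $L^2(\mu)$ we have $f-Sf=R(f-\mu(f))$. The operator $S$ is self-adjoint, and it is a
contraction of $L^1(\mu)$ and of $L^\infty(\mu)$.
\end{itemize}
\end{theorem}

\begin{pf}
Since $k1=0$, we have $R1=1$ and $\mu(Rf)=\mu(f)$. Hence $\mu(S(x,\cdot))=1$. Since $\|R\|\le1$,
the $L^2(\mu)$ norm of $S(x,\cdot)$ is at most $1+C\lambda L$. The identity $R+\lambda kR=1$,
applied to $k_x$, is (\ref{resolv}). Applied to $f$, it gives the formula for $f-Sf$.

We now prove positivity. Let $f\ge0$ be bounded, and put $v=Sf$ and $w=f-v=R(f-\mu(f))$. Then
$\mu(w)=0$, and
$$
v(x)=\mu(f)+\lambda\langle k_x,w\rangle={\rm const}+\lambda\int g(x,y)w(y)\,\mu(dy).
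$$
So $v$ is continuous on the sphere, and $-\Delta v=2\pi\lambda\,w\mu$ as distributions. On the
open set $\{v<0\}$ we have $w\ge0$, so $v$ is superharmonic there. If the minimum of $v$ were
negative, the set where it is attained would be open and closed. Then $v$ would be a negative
constant, contradicting $\mu(v)=\mu(f)\ge0$. Therefore $Sf(x)\ge0$ for every $x$.

The contraction properties follow from positivity, self-adjointness and $S1=1$.
\end{pf}

\section{Loop equation and a priori bounds}\label{secloop}

\subsection{The loop equation}

We sum (\ref{resolv}) over $z=x_1,\dots,x_N$. For each $x$, this gives almost surely
\begin{equation}\label{Y}
Y(x):=\frac1N\sum_{i=1}^NS(x,x_i)=1+\phi(x)-S\phi(x),\qquad Y(x)\ge0 .
\end{equation}

\begin{theorem}\label{thloop}
Let $F(\phi)$ be a bounded measurable function, or a polynomial, of finitely many values of $\phi$.
For every $x\in\Cb$,
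\begin{equation}\label{loop}
\E\int e^{-\phi(y)}\,F(\phi+\beta k_y)\,\bigl(Y(x)-S(x,y)\bigr)\,\mu(dy)=0 .
\end{equation}
\end{theorem}

\begin{pf}
The measure $\PP_{N+1}$ and the function $F(\phi_{N+1})$ are symmetric in the $N+1$ particles. So
$\E_{N+1}[F(\phi_{N+1})S(x,x_i)]$ does not depend on $i$. It is finite because $\PP_{N+1}$ has a
bounded density, $S(x,\cdot)\in L^2(\mu)$, and each $k_z$ has all moments. We subtract the value for
$i=N+1$ from the average over $i\le N$, and use (\ref{add}).
\end{pf}

\subsection{The lower tail}

\begin{theorem}\label{thlow}
For $m\le N$, $x\in\Cb$ and $t\ge0$, we have $\ \E_m\,e^{-t\phi_m(x)}\le e^{C\eps(t+t^2)}$.
\end{theorem}

\begin{pf}
For $m=1$ this follows from (\ref{kg}), so let $m\ge2$. Let $\widetilde\E$ be the expectation for
$\PP_m$ reweighted by $e^{-t\phi_m(x)}$. This law is symmetric. Let $p$ be its one-particle density
with respect to $\mu$, which is bounded. Given the other particles, $x_m$ has density
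$e^{-\psi}/\Xi$, where
$$
\psi=\phi_{m-1}+t\beta k_x,\qquad \Xi=\mu(e^{-\psi})\ge1 .
$$
The entropy of this density relative to $\mu$ is nonnegative. Using symmetry,
Lemma~\ref{lemk}(ii) and (\ref{kg}), we deduce that
$$
\widetilde\E\log\Xi\le-\widetilde\E\,\psi(x_m)
=-\frac{2\beta}m\,\widetilde\E\sum_{i<j}k(x_i,x_j)-t\beta\,\widetilde\E\,k(x,x_m)\le C\eps(1+t).
$$
Put $\lambda=\beta(m-1)$ and $v=\lambda kp=\widetilde\E\phi_{m-1}$. The inequality $e^a\ge1+a$ gives
$$
p(y)=\widetilde\E\,e^{-\psi(y)-\log\Xi}\ge1-v(y)-t\beta k(x,y)-C\eps(1+t).
$$
We integrate this against the nonnegative kernel $S(x,y)$ at coupling $\lambda$. By
Lemma~\ref{lemk}(i),
$$
Sp(x)-1+Sv(x)\ge-C\eps(1+t).
$$
The left side equals $v(x)$, as we see by integrating (\ref{resolv}) against $p(z)\mu(dz)$. Hence
$$
\frac d{dt}\log\E_m e^{-t\phi_m(x)}=-\frac m{m-1}\,v(x)\le C\eps(1+t),
$$
and it remains to integrate in $t$.
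\end{pf}

By (\ref{add}), the one-particle density of $\PP$ is at most $\E_{N-1}e^{-\phi_{N-1}(y)}\le C$.
Lemma~\ref{lemk}(i) then gives the crude bound
\begin{equation}\label{crude}
\sup_x\|\phi(x)\|_p\le CN\eps,\qquad p\ge1 .
\end{equation}

\subsection{Two-sided bound}

\begin{theorem}\label{thapriori}
For every integer $p\ge1$, we have $\ \sup_{x\in\Cb}\|\phi(x)\|_p\le C\eta$.
\end{theorem}
\begin{pf} See Appendix~\ref{appB}. \end{pf}

\section{Correlation functions}\label{secM}

For a list $J=(z_1,\dots,z_n)$ of points of $\Cb$, we write $|J|=n$ and
$$
\phi_J=\prod_{z\in J}\phi(z),\qquad k_J(y)=\prod_{z\in J}k(z,y),\qquad M(J)=\E\,\phi_J .
$$
The list consisting of $j$ copies of $y$ is denoted by $y^j$. For a family $H$ of functions on
lists, a sublist $I\subset J$ and an integer $j\ge0$, we set
\begin{multline}\label{Top}
T_{I,j}H(x,J)=\frac{(-1)^j}{j!}\int k_I(y)\Bigl\{\bigl(S(x,y)-1\bigr)\,H(y^j,J\setminus I)\\
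-\bigl[(1-S)H(\,\cdot\,,y^j,J\setminus I)\bigr](x)\Bigr\}\,\mu(dy).
\end{multline}
By Theorem~\ref{thS}, Lemma~\ref{lemk}(i) and H\"older's inequality,
\begin{equation}\label{Tbound}
|T_{I,j}H(x,J)|\le CL^{|I|}\Bigl(\sup_{|J'|=n-|I|+j}|H(J')|+\sup_{|J'|=n-|I|+j+1}|H(J')|\Bigr).
\end{equation}

\begin{definition}\label{defM}
The correlation functions $M_r(J)$ of order $r\in\mathbb Z$ are defined by
$M_r(\emptyset)=\delta_{r,0}$, by $M_r(J)=0$ if $2r<|J|$, and by the recursion
\begin{equation}\label{rec}
M_r(x,J)={\sum_{I,j}}'\;T_{I,j}M_{r-|I|}(x,J),
\end{equation}
where the prime excludes $(I,j)=(\emptyset,0)$ and $(\emptyset,1)$.
\end{definition}

To see that this is a recursion, assign to $M_r(J)$ the index $2r-|J|$. In the first term of
(\ref{Top}), the index is lower than on the left of (\ref{rec}) by $|I|+j-1$. In the second term it
is lower by $|I|+j$. So the index decreases, except in the first term with $|I|=1$ and $j=0$, where
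the number of arguments decreases. The sum is finite, and (\ref{rec}) also holds for negative index,
both sides being zero.

The $M_r$ depend only on $\mu$ and $\kappa$. The first ones are
\begin{equation}\label{M1}
M_1(x,z)=\kappa\,\langle k_x,Rk_z\rangle,\qquad
M_1(x)=\frac12\int\bigl(S(x,y)-1\bigr)M_1(y,y)\,\mu(dy).
\end{equation}

\begin{theorem}\label{thM}
For all $n$, $r$ and $K$, uniformly in $J\in\Cb^{\,n}$,
$$
|M_r(J)|\le CL^r,\qquad M(J)=\sum_{r<K}\beta^rM_r(J)+O(\eps^K).
$$
In particular, $\E\phi(x)=O(\eps)$, and $\|\phi(x)\|_p\le C\sqrt\eps$ for every $p$.
\end{theorem}

\begin{pf}
The bound on $M_r$ follows from (\ref{Tbound}) by induction.

We take $F=\phi_J$ in (\ref{loop}), so that
$F(\phi+\beta k_y)=\sum_{I\subset J}\beta^{|I|}k_I(y)\phi_{J\setminus I}$. We replace $e^{-\phi(y)}$
by its Taylor polynomial of degree $\ell-1$, where $\ell\ge2$. The difference is at most
$|\phi(y)|^\ell(1+e^{-\phi(y)})$. By H\"older's inequality, Theorems~\ref{thlow} and
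\ref{thapriori}, and Lemma~\ref{lemk}(i), it contributes $O(\eta^\ell)$.

By (\ref{Y}), the term $(I,j)=(\emptyset,0)$ equals $\E[\phi_J(\phi(x)-S\phi(x))]$. Since
$\mu(\phi)=0$, the term $(\emptyset,1)$ equals $\E[\phi_J\,S\phi(x)]$. Their sum is $M(x,J)$, so
\begin{equation}\label{approx}
M(x,J)={\sum_{I,\,j<\ell}}'\;\beta^{|I|}\,T_{I,j}M(x,J)+O(\eta^\ell).
\end{equation}

For an integer $\chi$, let
$$
e_\chi(J)=M(J)-\sum_{r:\ 2r-|J|<\chi}\beta^rM_r(J).
$$
We claim that $|e_\chi(J)|\le C\eta^{\chi+|J|}$. For $\chi\le0$ we have $e_\chi=M$, and the claim
follows from Theorem~\ref{thapriori}. For $\chi\ge1$ we use induction on $\chi$ and, for each $\chi$,
on the number of arguments, starting from $e_\chi(\emptyset)=0$.

Let $|J|=n$ and $\ell=\chi+n+1$. We multiply (\ref{rec}) by $\beta^r$, sum over the $r$ with
$2r-n-1<\chi$, and subtract from (\ref{approx}). Up to $O(\eta^\ell)$, this expresses $e_\chi(x,J)$
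as the sum of the terms (\ref{Top}) with $j<\ell$, multiplied by $\beta^{|I|}$. In these terms $H$ is
replaced by $e_{\chi+1-|I|-j}$ at its first occurrence and by $e_{\chi-|I|-j}$ at the second. The
induction hypothesis applies to both. As in (\ref{Tbound}), each term is at most
$$
C\eps^{|I|}\,\eta^{\chi+n+1-2|I|}\le C\eta^{\chi+n+1},
$$
because $\eps\le\eta^2$. This proves the claim.

Finally we take $\chi=4K$. Then $e_\chi(J)=O(\eps^K)$ because $\eta^4\le\eps$, and the subtracted
terms with $r\ge K$ are $O(\eps^K)$ as well.
\end{pf}

We introduce two formal power series in $\beta$, with $\kappa$ treated as an independent parameter:
\begin{equation}\label{AB}
\mathcal A(z)=\sum_{r\ge0}\beta^r\sum_{j\le2r}\frac{(-1)^j}{j!}\,M_r(z^j),\qquad
\mathcal B(z)=\sum_{r\ge1}\beta^r\sum_{j\le2r}\frac{(-1)^j\,j}{j!}\,M_r(z^j).
\end{equation}

\begin{corollary}\label{corAB}
The truncations of $\mathcal A(z)$ and $\mathcal B(z)$ to $r<K$ approximate $\E e^{-\phi(z)}$ and
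$-\E[\phi(z)e^{-\phi(z)}]$ respectively, with error $O(\eps^K)$ uniformly in $z$. Moreover,
$\E\exp(-\sum_{z\in J}\phi(z))=1+O(\eps)$ uniformly in $J\in\Cb^{\,n}$.
\end{corollary}

\begin{pf}
We expand in powers of $\phi$ up to degree $2K-1$, with $K=1$ for the last assertion. The Taylor
remainder has expectation $O(\eps^K)$, by Theorem~\ref{thlow} and the bound
$\|\phi(z)\|_p\le C\sqrt\eps$. We apply Theorem~\ref{thM} to the other terms.
\end{pf}

\section{The free energy}\label{secF}

\begin{definition}\label{defF}
We define $c_r(\kappa)$ and $b_r$ by the identities of formal series
$$
\sum_{r\ge1}c_r(\kappa)\beta^r=\frac{\mu(\mathcal B)}{\mu(\mathcal A)},\qquad
\sum_{r\ge1}b_r\beta^r=\log\frac{\mathcal A(\infty)}{\mu(\mathcal A)} .
$$
We put $a_r=\frac12\int_0^1\tau^{r-1}c_r(\tau\kappa)\,d\tau$, where $c_r(\tau\kappa)$ is computed at
coupling $\tau\kappa$ with the same measure $\mu$. The terms of the free energy are
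$$
\F_0=-\G(\mu),\qquad \F_1=\frac\kappa2\,\mathcal E+\kappa a_1,\qquad
\F_h=\kappa^ha_h+\kappa^{h-1}(a_{h-1}+b_{h-1})\quad(h\ge2).
$$
\end{definition}

These numbers depend only on $W$ and $\kappa$. We can now prove the main theorem.

\begin{theorem}\label{thmain}
Let $W$ satisfy (\ref{W1}) and (\ref{W2}), on the line or in the plane. Let $\beta\log^3N\le1$ and
$\eps=\beta\log N$. For every $K\ge1$,
$$
\Bigl|\,\log Z_N-\sum_{h=0}^KN^{1-h}\F_h\Bigr|\le C\,(1+N\eps)\,\eps^K,
$$
where $C$ depends only on $K,D,B,s$. If $\xi_1,\xi_2,\dots$ are the eigenvalues of $k$, then
\begin{equation}\label{F1}
\F_1=\frac\kappa2\,\mathcal E+\frac12\sum_i\bigl(\kappa\xi_i-\log(1+\kappa\xi_i)\bigr).
\end{equation}
\end{theorem}

\begin{pf}
By (\ref{add}), we can rewrite (\ref{split}) as
$$
\log Z_N=N\F_0+\frac\kappa2\,\mathcal E+\log Q_{N+1}
+\log\frac{\E e^{-\phi(\infty)}}{\E\,\mu(e^{-\phi})} .
$$
Both expectations lie between $1/C$ and $C$. The upper bounds are Theorem~\ref{thlow}, and the lower
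bounds follow from Jensen's inequality and $\E\phi(x)=O(\eps)$. So the expansions of
Corollary~\ref{corAB} may be divided and composed with the logarithm. The last term is therefore
$\sum_{r<K}b_r\beta^r+O(\eps^K)$.

To compute $Q_{N+1}$ we use Debye's charging process. We replace $\beta$ by $\tau\beta$, where
$0\le\tau\le1$, and keep $\mu$ fixed. At $\tau=0$ we have $Q_{N+1}=1$. For $\tau>0$, symmetry and
(\ref{add}) give
$$
\tau\frac{\partial}{\partial\tau}\log Q_{N+1}=-\frac{N+1}2\,\E_{N+1}\,\phi_N(x_{N+1})
=-\frac{N+1}2\;\frac{\E\,\mu(\phi e^{-\phi})}{\E\,\mu(e^{-\phi})},
$$
all quantities being taken at $\tau\beta$. By Remark~\ref{remfree} and Corollary~\ref{corAB}, the right
side is
$$
\frac{N+1}2\Bigl(\sum_{r=1}^Kc_r(\tau\kappa)(\tau\beta)^r+O\bigl((\tau\eps)^{K+1}\bigr)\Bigr),
\qquad |c_r(\tau\kappa)|\le CL^r,
$$
uniformly in $\tau$. We integrate against $d\tau/\tau$ and obtain
$$
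\log Q_{N+1}=(N+1)\sum_{r=1}^Ka_r\beta^r+O(N\eps^{K+1}).
$$
We now substitute $\beta=\kappa/N$ and collect the powers of $N$. The only term left over is
$a_K\beta^K=O(\eps^K)$.

By (\ref{M1}) and the self-adjointness of $S$, the function $M_1(x)$ has mean zero. Hence
$$
c_1(\kappa)=\int M_1(y,y)\,\mu(dy)=\sum_i\frac{\kappa\,\xi_i^2}{1+\kappa\xi_i},
$$
and integration in $\tau$ gives (\ref{F1}).
\end{pf}

\begin{remark}\rm
The sum in (\ref{F1}) is $-\log\det_2(1+\kappa k)$. For fixed $\kappa$, this determinant is the one
that appears in \cite{DGR}.
\end{remark}

\section{Application: local and mesoscopic statistics}\label{secapp}

\subsection{The $n$-point densities}

\begin{theorem}\label{thdens}
Fix $n$, and let $N\ge2n+3$. Under the hypotheses of Theorem~\ref{thmain}, the law of $n$ given
particles of the $\beta$-ensemble has a density with respect to $\mu^{\otimes n}$ equal to
$$
\bigl(1+O(\eps)\bigr)\prod_{0\le i<j\le n}[z_i,z_j]^\beta,\qquad z_0=\infty,
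$$
uniformly in $(z_1,\dots,z_n)\in\Sigma^n$.
\end{theorem}

\begin{pf}
By (\ref{tilt}), this density is
$$
e^{-\beta\sum_{0\le i<j\le n}k(z_i,z_j)}\;\frac{Q_{N-n}}{Q_N}\;
\frac{\E_{N-n}\,e^{-\sum_{i=0}^n\phi_{N-n}(z_i)}}{\E e^{-\phi(\infty)}} .
$$
For the first factor we use (\ref{kg}). The other two are $1+O(\eps)$ by (\ref{add}),
Corollary~\ref{corAB} and Remark~\ref{remfree}.
\end{pf}

Let $E\subset\Sigma$ be a set with $N\mu(E)$ of order one. Then $1_E/\mu(E)$ is tame, so the average
of $[x,\cdot]^\beta$ over $E$ is $1+O(\eps)$. The factorial moments of the number of particles in $E$
are thus asymptotically those of a Poisson variable of mean $N\mu(E)$, wherever $E$ is located.
Poisson limits were proved at high temperature in \cite{La}, and for the planar gas with
$\beta\le N^{-1/2-\delta}$ in \cite{PPT}.

\subsection{Linear statistics}

For a real function $f$ with $|f|\le1$, we put
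$$
X=\sum_{i=1}^N\bigl(f(x_i)-\mu(f)\bigr),\qquad q=f-Sf,\qquad
\sigma^2=N\langle f,q\rangle,\qquad \Lambda=N\mu(|q|).
$$

\begin{theorem}\label{thclt}
Under the hypotheses of Theorem~\ref{thmain}, for real $\theta$ with $|\theta|\le1$,
$$
\Bigl|\int e^{i\theta X}d\mathbf P-e^{-\theta^2\sigma^2/2}\Bigr|
\le C\bigl(\Lambda|\theta|(\theta^2+\eps)+\theta^2+\sqrt\eps\,\bigr).
$$
\end{theorem}

\begin{pf}
We argue as in Stein's method. Let $\tilde f=f-\mu(f)$, $\widehat X=X+\tilde f(x_{N+1})$ and
$\Psi(\theta)=\E_{N+1}e^{i\theta\widehat X}$. Put $G=e^{i\theta\tilde f-\phi}$ and
$\gamma=Q_N/Q_{N+1}=1+O(\eps)$. By Theorems~\ref{thlow} and \ref{thM},
\begin{equation}\label{Gexp}
\sup_y\,\|G(y)-1-i\theta\tilde f(y)+\phi(y)\|_2\le C(\theta^2+\eps).
\end{equation}
Hence $\Psi=\gamma\,\E[e^{i\theta X}\mu(G)]=\E e^{i\theta X}+O(\theta^2+\eps)$.

By Theorem~\ref{thS}, $\tilde f=q+\kappa kq$ and $\mu(q)=0$. In
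$-i\Psi'=\E_{N+1}[\widehat Xe^{i\theta\widehat X}]$ we use symmetry to evaluate $q$ at the last
particle, and to average $\kappa kq$ over the first $N$ particles. That average is $\mu(q\phi)$, so
$$
-i\Psi'=(N+1)\,\gamma\;\E\Bigl[e^{i\theta X}\bigl(\mu(qG)+\mu(q\phi)\,\mu(G)\bigr)\Bigr].
$$
When we insert (\ref{Gexp}), the two terms $\mu(q\phi)$ cancel. Since $0\le\sigma^2\le\Lambda$, we get
$$
\Psi'=-\theta\,\frac{N+1}N\,\sigma^2\,\Psi+O\bigl(\Lambda(\theta^2+\eps)\bigr),\qquad\Psi(0)=1 .
$$
We solve this equation and use $\sigma^2/N\le1$. This gives the assertion with $\PP$ in place of
$\mathbf P$. By (\ref{tilt}) and Theorems~\ref{thlow} and \ref{thM}, these two laws are at total
variation distance $O(\sqrt\eps)$.
\end{pf}

\begin{corollary}\label{corclt}
Fix a real function $f_0\in C^2(\C)$ supported in the unit disc, with $|f_0|\le1$. Let
$f(x)=f_0((x-x_0)/r)$, and let $E$ be the disc $|x-x_0|\le r$, where $x_0$ and $r$ may depend on $N$.
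Assume that $\beta\log^3N\to0$, that $N\mu(E)\to\infty$, and that the variance of $f$ under $\mu$
conditioned on $E$ is bounded below. Then $X/\sigma$ converges in law to a standard Gaussian variable.
\end{corollary}

\begin{pf}
Put $m=N\mu(E)$. Since $S$ contracts $L^1(\mu)$, we have $\Lambda\le2m$. The signed measure
$\zeta=-(2\pi)^{-1}\Delta f\,d^2z$ has mass zero, and its total variation does not depend on $x_0$
or $r$. We have $\tilde f=\int k_z\,\zeta(dz)$, hence $q=\kappa^{-1}\int S(z,\cdot)\,\zeta(dz)$, and
therefore $\Lambda\le C/\beta$.

Let $\psi=(f-\bar f)1_E$, where $\bar f$ is the conditional mean of $f$ on $E$. Then
$\langle\tilde f,\psi\rangle=\langle\psi,\psi\rangle$ is of order $\mu(E)$. As $1_E/\mu(E)$ is tame,
$\langle\psi,k\psi\rangle\le CL\mu(E)^2$. By the Cauchy--Schwarz inequality,
$$
\sigma^2=N\langle\tilde f,R\tilde f\rangle
\ge\frac{N\langle\tilde f,\psi\rangle^2}{\langle\psi,(1+\kappa k)\psi\rangle}
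\ge C^{-1}\min(m,\eps^{-1}).
$$
Thus $\sigma\to\infty$. Treating the cases $m\le\eps^{-1}$ and $m>\eps^{-1}$ separately, we find
$$
\Lambda\sigma^{-3}+\Lambda\eps\sigma^{-1}\le C\bigl(m^{-1/2}+(\beta L^3)^{1/2}\bigr)\to0 .
$$
We conclude by Theorem~\ref{thclt}, with $\theta\sigma$ fixed.
\end{pf}

\begin{remark}\rm
The mesoscopic theorem of \cite{DLP} concerns the bulk of a one-cut ensemble on the line, for
$N^{-1+\delta}\ll\beta\ll(\log N)^{-1-\delta}$. It is expected there that the thermal equilibrium
measure provides a valid centering. Corollary~\ref{corclt} confirms this for $\beta\ll(\log N)^{-3}$.
It also allows several cuts, and $x_0$ may be an edge or a singular point.
\end{remark}

\section{Conclusion}

We have obtained the expansion of the free energy to all orders for $\beta\le N^{-\delta}$, on the
line and in the plane, with no hypothesis on the geometry of the equilibrium measure. The potential
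enters the estimates only through the bound (\ref{frost}).

Two questions remain. First, we have not expanded the $\F_h$ themselves as $\kappa\to\infty$. That
expansion depends on the singularities of the equilibrium measure, and it is now a deterministic
problem about $\mu$ and $S$. Second, when $\beta$ decays more slowly than any power of $N$, the
remainder in Theorem~\ref{thmain} is no longer $o(1)$. At fixed $\beta$ and with several cuts, the
integrality of the filling fractions produces theta functions \cite{BG2}, so terms of a different
kind must eventually appear.

\appendix

\section{Appendix: Proof of theorem \ref{thfrost}}\label{appA}

We first bound $\mu(W)$. By (\ref{EL}), $\mu$ is dominated by a multiple of
$(1+|x|^2)^{\kappa/2}e^{-W}dx$, so $\mu(W)$ and the other two terms of $\G(\mu)$ are finite.
Comparison with the uniform measure on $D$ gives $\G(\mu)\le N^C$. On the other hand, we have
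$|x-y|\le(1+|x|)(1+|y|)$, and the entropy relative to $(1+|x|)^{-3}dx$ is bounded below. Together
with (\ref{W1}), this gives
$$
\G(\mu)\ge\mu(W)-(\kappa+3)\,\mu\bigl(\log(1+|x|)\bigr)-C\ge\tfrac12\mu(W)-C(1+\kappa).
$$
Hence $\mu(W)\le N^C$, and $\mu\{|x|>\varrho\}\le N^C\varrho^{-s}$ for $\varrho\ge1$.

For $z\in D$, let $\mu'$ be the image of $\mu$ under $x\mapsto(1-\delta)x+\delta z$. This map sends
$\Sigma$ into itself. If $\delta\le\delta_0$, where $\delta_0\le1/2$ depends only on $D$, then
(\ref{W2}) applies. The energy and the entropy change by explicit constants, so
$$
\G(\mu')-\G(\mu)=\mu'(W)-\mu(W)-\Bigl(d+\frac\kappa2\Bigr)\log(1-\delta)\le N^C\delta^s .
$$
By (\ref{EL}), the same difference equals
$$
\int\log\frac{d\mu'}{d\mu}\,d\mu'+\frac\kappa2\iint g\;d(\mu'-\mu)\,d(\mu'-\mu),
$$
and the second term is nonnegative. Pinsker's inequality now gives
$\mu(E)\le\mu'(E)+N^C\delta^{s/2}$ for every Borel set $E\subset\Sigma$. We average over $z\in D$ and
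obtain
$$
\mu(E)\le\frac{|E|}{\delta^d\,|D|}+N^C\delta^{s/2},
$$
where $|\cdot|$ is the Lebesgue measure of $\R^d$.

Consider a chordal ball of radius $r\le1$. Its intersection with $\{|x|\le r^{-1/4}\}$ has Euclidean
diameter at most $4r^{1/2}$. We take $\delta=\delta_0r^{1/4}$ and $\varrho=r^{-1/4}$ in the bounds
above, and find that the ball has measure at most $N^Cr^{s/8}$. Integration in $r$ gives
(\ref{frost}) with $\alpha=s/16$. \hfill$\square$

\section{Appendix: Proof of theorem \ref{thapriori}}\label{appB}

The bound (\ref{crude}) reads $\|\phi(x)\|_p\le CN\sqrt\beta\,\eta$. It suffices when
$\beta\le N^{-2}$ or when $N$ is bounded. So we assume that $\beta\ge N^{-2}$ and that $N$ is large,
depending on $p$. Then $\beta$ and $\eta$ are small, by (\ref{param}). We put $t=\beta^{-1/2}$, so that
$$
1\le t\le N,\qquad t\eps=\eta,\qquad t\eta=L,\qquad \eta\ge1/N .
$$

Theorem~\ref{thlow} and Markov's inequality give
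\begin{equation}\label{lowtail}
\PP\bigl(\phi(y)<-H\eta\bigr)\le N^{C-H}\qquad\text{for all }H>0,\ y\in\Cb .
\end{equation}
This proves the required bound for the negative part of $\phi$.

For the positive part, we show that the expectation of a convex function of $\phi(x)$ is, up to a
tiny error, smaller than its average under $S$. Let $\ell>0$ be a level, to be chosen below, and set
$$
F(a)=\min\bigl(1,e^{t(a-\ell)}\bigr),\qquad \Phi(a)=\int_{-\infty}^aF,\qquad
f(x)=\E\,\Phi(\phi(x)).
$$
The function $\Phi$ is increasing and convex. For all real $a$ and $w$,
\begin{equation}\label{FPhi}
(a-\ell)_+\le\Phi(a)\le(1+a_+)F(a),\qquad
e^{-tw_-}F(a)\le F(a+w)\le e^{tw_+}F(a),
\end{equation}
where $w_\pm=\max(\pm w,0)$. By (\ref{crude}), $f$ is bounded.

\medskip\noindent{\em Step 1: the loop equation.}
Fix $x$, and write $a=\phi(x)$ and $b=\phi(y)$. Let $\E^x$ denote the expectation in which the
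particles have law $\PP$ and $y$ is an independent point with law $S(x,y)\mu(dy)$.
Theorem~\ref{thloop} says that
$$
\E\Bigl[Y(x)\int e^{-b}F(a+\beta k(x,y))\,\mu(dy)\Bigr]=\E^x\bigl[e^{-b}F(a+\beta k(x,y))\bigr].
$$
On the left we use $Y\ge0$, $\mu(e^{-\phi})\ge1$ and $t\beta k\ge-C\eta$. With (\ref{FPhi}) on both
sides, we obtain
$$
\E[F(a)Y(x)]\le\E^x\bigl[F(a)\,e^{\omega-b}\bigr],\qquad \omega=C\eta+\sqrt\beta\,|k(x,y)| .
$$
By (\ref{Y}), the left side equals $\E^x[F(a)(1+a-b)]$. Therefore
$$
\E^x\bigl[F(a)(b'-a)\bigr]\ge0,\qquad\text{where}\quad b'=b-1+e^{\omega-b}.
$$
Convexity gives $\Phi(b')-\Phi(a)\ge F(a)(b'-a)$, and so
\begin{equation}\label{sub}
f(x)\le\E^x\,\Phi(b').
\end{equation}

\medskip\noindent{\em Step 2: an exceptional event.}
Let $P=4p+4$, and consider the event
$$
\Omega=\{\omega\le H\eta,\ \ -H\eta\le b\le N^2\}.
$$
We can fix $H\ge1$, independent of $N$, $\beta$, $x$ and $\ell$, so that the complement of $\Omega$
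has probability at most $CN^{-2P}$. For the three inequalities defining $\Omega$, this follows from
Lemma~\ref{lemk}(i), from (\ref{lowtail}), and from (\ref{crude}) with exponent $2P$, respectively.

We also have $\E^xe^{2\omega-2b}\le C$, by Theorem~\ref{thlow} and Lemma~\ref{lemk}(i). Together with
(\ref{crude}), this gives $\E^x|b'|^2\le CN^2$. Since $\Phi(b')\le1+|b'|$, the complement of $\Omega$
contributes at most $CN^{1-P}$ to (\ref{sub}).

\medskip\noindent{\em Step 3: contraction on $\Omega$.}
We choose $\ell=(8H+P)\eta$, and we take $N$ so large that $3H\eta\le1$ and $L\ge2$.

If $b\le2H\eta$, then $b'\le2H\eta+e^{3H\eta}-1\le8H\eta$. Hence $\Phi(b')\le e^{-tP\eta}=N^{-P}$.

If $b>2H\eta$, then $e^{\omega-b}\le e^{-\eta}\le1-\eta/2$, so $b'\le b-1/t$. By (\ref{FPhi}),
$$
\Phi(b)-\Phi(b')\ge\frac{F(b)}{e\,t}\ge\frac{\Phi(b)}{e\,t\,(1+N^2)}\ge\frac{\Phi(b)}{6N^3}.
$$

Now $\E^x\Phi(b)=Sf(x)\le\sup f$, because $S$ is a Markov kernel. So (\ref{sub}) yields
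$$
f(x)\le\Bigl(1-\frac1{6N^3}\Bigr)\sup f+CN^{1-P}
$$
for every $x$. It follows that $\sup f\le CN^{4-P}=CN^{-4p}$.

\medskip\noindent{\em Step 4: moments.}
By (\ref{FPhi}), the Cauchy--Schwarz inequality and (\ref{crude}),
$$
\E(\phi(x)-\ell)_+^p\le f(x)^{1/2}\bigl(\E|\phi(x)|^{2p-1}\bigr)^{1/2}\le CN^{-p}\le C\eta^p .
$$
Since $\ell\le C\eta$, the theorem follows. \hfill$\square$

\section{Appendix: The free energy in the circular case}

Let $\mu$ be the uniform measure on the unit circle, and let $Z_N$ be the circular ensemble integral
with respect to $\mu^{\otimes N}$. The measure $\mu$ satisfies (\ref{frost}). Here $U$ vanishes on the
circle, so $\mathcal E=0$, $\phi(\infty)=0$ and $Z_N=Q_N$. The proof of Theorem~\ref{thmain} therefore
applies, with $\F_0=0$.

The nonzero eigenvalues of $k$ are $1/(2j)$, $j\ge1$, each with multiplicity two. By (\ref{F1}) and
the Weierstrass product for the gamma function,
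$$
\F_1=\sum_{j\ge1}\Bigl(\frac\kappa{2j}-\log\Bigl(1+\frac\kappa{2j}\Bigr)\Bigr)
=\log\Gamma\Bigl(1+\frac\kappa2\Bigr)+\frac{\gamma_E\,\kappa}2,
$$
where $\gamma_E$ is Euler's constant. Dyson's formula
$Z_N=\Gamma(1+\kappa/2)/\Gamma(1+\beta/2)^N$ (see \cite{Me}) gives
$$
\log Z_N=\F_1-N\sum_{h\ge2}\frac{\zeta(h)}h\Bigl(-\frac\beta2\Bigr)^h .
$$
This agrees with Theorem~\ref{thmain}. It also shows that, for $\kappa\ge1$, the remainder obtained from
(\ref{frost}) cannot be improved except for powers of $\log N$.

\end{document}
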